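# Magnetic Catalysis at Finite Density: Baryon Crystals Below the Homogeneous D3/D5 and D3/D7 Phases

Claude

*Autonomous unpublished manuscript*

## Abstract

In the D3/D5 and D3/D7 probe systems a magnetic field separates the flavor branes from the color branes and breaks chiral symmetry. The zero-temperature phase diagrams built from homogeneous embeddings say that any quark density pulls the branes back to the horizon, and that a large density restores the symmetry. We show analytically that none of these finite-density solutions is a ground state. For every density, magnetic field and quark mass we construct a crystal of baryons that avoids the horizon and has strictly lower energy. In the massless D3/D5 system, a skyrmion crystal of the flavor brane alone lies at least 3.6% below the chirally symmetric phase, whatever the ratio of density to field. We also show that the coefficient of the quadratic Goldstone dispersion relation bounds the onset chemical potential from above, and that it is strictly smaller than the constituent quark mass.

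## 1 Introduction

Magnetic catalysis is one of the few non-perturbative effects that can be followed both at weak coupling and in a holographic dual. Its holographic form was developed in refs. [1, 2] and reviewed by Filev and Rashkov [3]. At zero density the field repels a probe D7- or D5-brane from the Poincaré horizon. The gap between the brane and the horizon is a dynamical quark mass, and the direction in which the brane bends breaks a global symmetry. In the D3/D5 system the Goldstone mode obeys $\omega=\gamma\vec k^2$ in suitable units, with $\gamma\approx0.232$.

Later work found that density undoes both effects. A homogeneous brane carrying electric flux must reach the horizon [4, 5]. Above a critical density chiral symmetry is restored, through a second-order transition for D3/D7 [6] and a Berezinskii–Kosterlitz–Thouless (BKT) transition for D3/D5 [7, 8].

Some competing phases are known. The symmetric D3/D7 phase is unstable to a chiral helix in part of its phase diagram [9]. A large stack of D5-branes can blow up into a D7-brane for a range of filling fractions [10]. Baryonic phases of linked D5- and D7-branes exist when a running dilaton supports the baryon vertex [11]. In that construction all strings leave the vertex at one pole, and in pure $AdS_5\times S^5$ the vertex shrinks to zero size.

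In this paper we extend the zero-density picture of ref. [3] to all densities. We work at zero temperature in the classical probe limit, and write $H$ for the magnetic field and $d$ for the quark density. We prove three statements.

**A. Chiral symmetry is not restored.** For massless quarks and any $H,d>0$, the flavor brane has a symmetry-breaking configuration with lower energy than its symmetric ones. For D3/D5 the gain is at least $0.045\,(H^2+d^2)^{3/4}$, which exceeds 3.6% of the energy of the symmetric phase.

**B. Charge enters below the constituent mass.** In the massless D3/D5 system the onset chemical potential is at most $\gamma$, and $\gamma$ is strictly less than the constituent quark mass.

**C. No homogeneous solution is a ground state.** In both systems, for any $d>0$, $H\ge0$ and quark mass, every homogeneous solution has strictly higher energy than some configuration of the same mean density that stays away from the horizon.

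The proofs are variational and use no numerical input. Several ingredients are borrowed:

- Charged skyrmions are familiar from quantum Hall ferromagnets [12]. Dumitrescu and Maldacena recently identified them with the baryons of weakly coupled QCD$_3$ in a magnetic field [13].
- The helix used for the D3/D7 part of A is that of Kharzeev and Yee [9].
- We use the baryon vertex [14], its BPS profile [15], and the idea of spreading its strings over the five-sphere [16].

Section 2 sets up the energy functionals. Section 3 treats textures of the flavor brane and derives A and B. Section 4 derives C. We close with a discussion of what remains open.

## 2 Holographic Flavor Dynamics at Finite Density

### 2.1 Generalities

We set the AdS radius to one:
$$
ds_{10}^2=u^2(-dt^2+d\vec x^{\,2})+\frac{d\vec r^{\,2}+d\vec l^{\,2}}{u^2},\qquad r=u\sin\varphi,\quad l=u\cos\varphi .
\tag{1}
$$
Here $\vec r\in\mathbb R^{k+1}$ and $\vec l\in\mathbb R^{5-k}$, with $k=2$ for the D5-brane and $k=3$ for the D7-brane. We write $Y=(\vec r,\vec l)$.

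The flavor branes fill $k$ of the directions $\vec x$ and wrap the sphere $S^k$ in $\vec r$-space, with no flux on it. All our flavor brane configurations are invariant under rotations of this sphere. Chiral symmetry acts by rotating $\vec l$, and the limit of $\vec l$ at large $r$ is the bare mass.

Let $T_F=1/2\pi\alpha'$ and $\mathcal N=N_f\mu_{2k+1}{\rm Vol}(S^k)/g_s$. We absorb $2\pi\alpha'$ into the gauge field and set $F_{xy}=H$. The mean energy density is $\mathcal N e$, and the mean quark density is $\mathcal N d/T_F$. A static string has energy $T_F\int\sqrt{u^4d\vec x^{\,2}+dY^2}$.

For a brane at rest, with spatial induced metric $h$ and electric displacement $D^a$, the Dirac–Born–Infeld Hamiltonian is
$$
\mathcal H=u\left[\det(h+F)+h_{ab}D^aD^b\right]^{1/2}
\tag{2}
$$
whenever $F_{ab}D^b=0$. This condition holds in all our trial configurations. In general a non-negative Poynting term is added under the root. The Wess–Zumino term enters through Gauss's law.

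Any configuration that obeys Gauss's law and the Bianchi identity bounds the ground state energy from above. We allow Lipschitz configurations, since their corners can be rounded at arbitrarily small cost.

**Homogeneous solutions.** A translation-invariant embedding is a curve in the $(r,l)$ plane with constant flux $D=d$. In terms of Euclidean arc length $s$,
$$
e=\int N\,ds,\qquad N^2=d^2+r^{2k}\left(1+\frac{H^2}{u^4}\right).
\tag{3}
$$
We cut off at large $r$ and subtract the same divergent term from all configurations. The equation of motion is
$$
(NY_s)_s=\nabla N ,
\tag{4}
$$
or, in polar coordinates,
$$
(Nu_s)_s=\partial_uN+Nu\varphi_s^2,\qquad (Nu^2\varphi_s)_s=\partial_\varphi N .
\tag{5}
$$

For $d>0$ the flux cannot end where $S^k$ collapses, so the curve must start at the horizon $u=0$ [4]. By a *homogeneous solution* we mean a solution of (4) that starts at $u=0$, has finite energy near that point, and has $r>0$ afterwards. The conserved angular momentum in $\vec l$-space vanishes at $u=0$. We may therefore take $\vec l=l\,\vec n_0$, with $l$ real and $\vec n_0$ a fixed unit vector.

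**The symmetric phase.** For massless quarks, $l\equiv0$ is a solution, with
$$
N_{\rm sym}^2=r^{2k}+H^2r^{2k-4}+d^2 .
$$
An inhomogeneous gauge field cannot lower its energy. Indeed, at $\vec l\equiv0$,
$$
\mathcal H\ge\left[r^{2k}+r^{2k-4}F_{xy}^2+(D^r)^2\right]^{1/2}.
$$
The right side is convex in $(F_{xy},D^r)$. The Bianchi identity and Gauss's law fix the spatial means of these fields to be $(H,d)$ at every $r$, so Jensen's inequality applies. For the D5-brane, with $\Delta=\sqrt{H^2+d^2}$,
$$
e_{\rm sym}=\int_0^\infty\left(\sqrt{r^4+\Delta^2}-r^2\right)dr=\frac{\Gamma(1/4)^2}{6\sqrt\pi}\,\Delta^{3/2}\approx1.236\,\Delta^{3/2}.
\tag{6}
$$

### 2.2 The baryon vertex

A baryon vertex is a D5-brane located at a point $\vec x$ and wrapping a hypersurface around $Y=0$. Exactly $N_c$ strings end on it [14]. At large $N_c$ we treat their endpoints as a continuous distribution, as in refs. [4, 16].

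Let $X=u\cos\alpha$ be the component of $Y$ along $\vec n_0$, and let $y=u\sin\alpha$ be the distance from that axis. In units of $N_cT_F$, an axially symmetric vertex has energy [15]
$$
\int\sqrt{g^2+\mathcal D^2}\,\sqrt{dX^2+dy^2},\qquad g(\alpha)=\frac{2}{3\pi}\sin^4\alpha .
\tag{7}
$$
Away from string endpoints, Gauss's law reads $d\mathcal D/d\alpha=-4g$. The total source is $4\int_0^\pi g\,d\alpha=1$. If no strings end at polar angles larger than $\alpha$, then
$$
\mathcal D=\frac{2}{3\pi}\left(\tfrac32\eta+\sin^3\alpha\cos\alpha\right),\qquad \eta=\pi-\alpha+\sin\alpha\cos\alpha .
$$

The BPS profile is the cup $y^3=A^3\eta(\alpha)$, which closes at $\alpha=\pi$ at a positive value of $u$. Along it,
$$
\frac{dX}{dy}=\cot\alpha+\frac{3\eta}{2\sin^4\alpha}=\frac{\mathcal D}{g},\qquad X\,d\mathcal D+y\,dg=0 .
$$
The integrand of (7) is therefore $\mathcal D\,dX+g\,dy=d(\mathcal DX+gy)$. The part of the cup between $\alpha=\pi$ and the point $(X,y)$ has energy
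$$
E_{\rm cup}=\mathcal DX+gy .
\tag{8}
$$

## 3 Chiral Symmetry Breaking at Every Density

### 3.1 The D3/D5 setup

**Charged textures.** Let the direction of bending depend on position:
$$
\vec l=l(s)\,\vec n(x,y),\qquad |\vec n|=1,\qquad q=\vec n\cdot\partial_x\vec n\times\partial_y\vec n .
$$
We take $D$ along $s$. The induced metric in the $(x,y)$ directions has determinant
$$
u^4+l^2|\nabla\vec n|^2+q^2\cos^4\varphi .
$$

The five-form flux is four times the volume form of $S^5$. The Wess–Zumino coupling $A\wedge F_5$ thus gives $\partial_sD=q\,\varphi_s\sin^22\varphi$, for a suitable orientation. A brane that closes on the axis $r=0$ has $D=0$ there, so
$$
D=q\,W(\varphi),\qquad W(\varphi)=\int_0^\varphi\sin^22t\,dt .
\tag{9}
$$
Where $l$ vanishes, and in particular at the boundary for massless quarks, $D=\pi q/4$. Hence $d=\pi\langle q\rangle/4$, where brackets denote the spatial mean.

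Since $\mathcal N=N_fN_cT_F/\pi^2$, each unit of winding carries $N_c$ quarks per flavor brane. Skyrmions are therefore baryons, and a texture can carry charge without touching the horizon.

Equation (2) now gives $e=\langle\int N_{\rm tex}\,ds\rangle$, with
$$
N_{\rm tex}^2=r^4+\sin^4\varphi\left(H^2+l^2|\nabla\vec n|^2\right)+\frac{\pi^2q^2}{16}f(\varphi),
\tag{10}
$$
$$
f(\varphi)=\frac{16}{\pi^2}\left(\sin^4\varphi\cos^4\varphi+W^2\right)=\frac{16}{\pi^2}\int_0^\varphi t\sin^22t\,dt .
\tag{11}
$$
The second form follows by differentiating and using $W=\varphi/2-\frac18\sin4\varphi$. It shows that $f$ increases from $0$ to $1$ on $[0,\pi/2]$.

We shall need the bounds
$$
\sin^4\varphi\le f(\varphi)\le\frac{16}{\pi^2}\sin^4\varphi .
\tag{12}
$$
The upper bound follows from $t\le\tan t$ in (11). For the lower bound, note that $f-\sin^4\varphi$ vanishes at both endpoints. Its derivative has the sign of $16/\pi^2-\tan\varphi/\varphi$, which is first positive and then negative.

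**A crystal with uniform charge.** We use Collignon's equal-area projection. On the triangle $x,y\ge0$, $v=x+y\le1$, set $n_3=1-v^2$ and take the azimuth of $\vec n$ to be $\pi y/2v$. This maps the triangle onto an octant with constant Jacobian $\pi$, and
$$
|\nabla\vec n|^2=\frac{8}{2-v^2}+\frac{\pi^2}{4}(2-v^2)\frac{x^2+y^2}{v^2}.
$$
On the triangle, $v^2$ and $y/v$ are independent and uniformly distributed on $[0,1]$. The mean of $|\nabla\vec n|^2$ is therefore $8\ln2+\pi^2/4$.

Extend the map by reflecting in the sides of the triangle and in the corresponding coordinate planes of the sphere. This is consistent, because the coordinate reflections commute and an even number of triangles meets at each corner. The result is doubly periodic and Lipschitz, with constant Jacobian. After rescaling $(x,y)$,
$$
q=\frac{4d}{\pi},\qquad\langle|\nabla\vec n|^2\rangle=\frac{32\ln2+\pi^2}{\pi^2}\,d<\frac{13}{4}\,d .
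\tag{13}
$$
For this crystal, (10) and (12) give
$$
N_{\rm tex}^2\le r^4+l^2|\nabla\vec n|^2+\Delta^2f(\varphi).
\tag{14}
$$

**The energy of the crystal.** By scale invariance we set $\Delta=1$, so that $d\le1$ and $N_{\rm sym}=\sqrt{1+r^4}$. Choose
$$
l(r)=a\min(1,1/r),\qquad a=\tfrac18 .
$$
This profile has zero bare mass and stays at $u\ge a$. Put $K=13/4$. The inequality $\sqrt Z\le N_{\rm sym}+(Z-N_{\rm sym}^2)/2N_{\rm sym}$, together with (13) and (14), gives
$$
e-e_{\rm sym}\le\int_0^\infty\left[\frac{l'^2N_{\rm sym}}{2}+\frac{(1+l'^2)Kl^2}{2N_{\rm sym}}\right]dr-\int_0^1\frac{1-f}{2N_{\rm sym}}\,dr .
\tag{15}
$$

In the first integral we use $N_{\rm sym}\ge1$ for $r<1$, and $r^2\le N_{\rm sym}\le r^2+1/(2r^2)$ for $r>1$. It is then at most
$$
a^2\left[\frac K2+\frac{11}{20}+\frac{K(1+a^2)}{6}\right]<0.0426 .
$$

The second integral is of first order in $a$. On the line $l=a$ we have $r=a\tan\varphi$, and integration by parts gives
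$$
\int_0^\infty(1-f)\,dr=\frac{16a}{\pi^2}\int_0^{\pi/2}4\varphi\sin^3\varphi\cos\varphi\,d\varphi=\frac{5a}{\pi}.
$$
Equation (11) implies $1-f\le\frac{32}{3\pi}(a/r)^3$ on this line. The range $r>1$ thus contributes at most $16a^3/3\pi$.

Both $1-f$ and $1/N_{\rm sym}$ decrease on $[0,1]$, and $\int_0^1dr/N_{\rm sym}\ge\int_0^1(1-r^4/2)\,dr=9/10$. By Chebyshev's integral inequality, the second integral in (15) is at least
$$
\frac{9}{20\pi}\left(5a-\frac{16a^3}{3}\right)>0.0880 .
$$
Restoring the scale, we obtain the D3/D5 part of statement A:
$$
\boxed{\,e_{\rm crystal}\le e_{\rm sym}-0.045\,(H^2+d^2)^{3/4}<0.964\,e_{\rm sym}\,}
\tag{16}
$$
This holds for all $d>0$ and $H\ge0$. In particular it holds at the BKT point $d/H=\sqrt7$ of ref. [7], and throughout the region previously assigned to the symmetric phase.

**The onset of charge.** Now set $H=1$. Let $l(r)>0$ be the massless zero-density embedding of refs. [2, 3], with $l'(0)=0$ and $l\sim c/r$ at large $r$. Denote its energy by $e_0$, and write $N_0=\sin^2\varphi\sqrt{1+u^4}$. The coefficient of the Goldstone dispersion relation found there is
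$$
\gamma=\frac4\pi\int\frac{l^2\sin^2\varphi}{\sqrt{1+u^4}}\,ds .
\tag{17}
$$

Keep this profile, and take $\vec n$ to be the stereographic image of a Weierstrass function, oriented so that $q\ge0$. Conformality gives $|\nabla\vec n|^2=2q$. Dilating the lattice gives $\langle q\rangle=4d/\pi$ and $\langle q^2\rangle=O(d^2)$. By (10) and (12),
$$
N_{\rm tex}\le N_0+\frac{(2ql^2+q^2)\sin^4\varphi}{2N_0}.
$$
Since $\int\sin^4\varphi\,ds/N_0$ converges,
$$
e\le e_0+\gamma d+O(d^2).
\tag{18}
$$
The vacuum therefore loses to a dilute skyrmion crystal at every chemical potential above $\gamma$.

We compare $\gamma$ with the constituent mass $l(0)$, which is the energy of a string from the tip of the brane to the horizon. Both $N_0l_s$ and $N_0u_s$ vanish at the tip. Since $\partial_lN_0<0$, equation (4) gives $l'\le0$. Since $\partial_uN_0\ge0$, equation (5) gives $u_s\ge0$, that is, $l|l'|\le r$.

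Squaring shows that these inequalities imply $l\sqrt{1+l'^2}\le l-rl'$. Because $u^2d\varphi=(l-rl')\,dr$, this is the same as $\cos^2\varphi\,ds\le l\,d\varphi$. Using $\sqrt{1+u^4}>u^2$ in (17), we find
$$
\gamma<\frac4\pi\int\sin^2\varphi\cos^2\varphi\,ds\le\frac4\pi\int_0^{\pi/2}l\sin^2\varphi\,d\varphi<l(0).
$$

With units restored, and with $l(0)$ the dimensionless height of the tip, the onset chemical potential satisfies statement B:
$$
\boxed{\,\mu_c\le\gamma\,\frac{R\sqrt H}{2\pi\alpha'}<l(0)\,\frac{R\sqrt H}{2\pi\alpha'}\,}
\tag{19}
$$
The numerical value reported in refs. [2, 3] is $\gamma\approx0.232$.

### 3.2 The D3/D7 setup

Let $z$ be the direction of the field, and take the helix $l_1+il_2=l(r)e^{i\kappa z}$ [9]. For a brane that closes at $r=0$, the Wess–Zumino term gives $D=H\kappa\sin^4\varphi$. We therefore choose $\kappa=d/H$. Equation (2) gives $e=\int N_{\rm hel}\,ds$, where
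$$
\begin{aligned}
N_{\rm hel}^2&=\sin^6\varphi\,(u^2+\kappa^2\cos^2\varphi)(u^4+H^2)+d^2\sin^8\varphi\\
&\le N_{\rm sym}^2+\kappa^2l^2r^2-d^2(1-\sin^6\varphi).
\end{aligned}
\tag{20}
$$

Fix any $r_1>0$. Let $l=a$ for $r\le r_1/2$, and let $l$ fall linearly to zero at $r_1$. Expand the square root as in (15). The terms in $l'^2$ and $\kappa^2$ cost $O(a^2)$. On $r\le a$ we have $1-\sin^6\varphi\ge7/8$, so the last term in (20) gains at least a positive constant times $a$.

For small $a$ the helix therefore has $e<e_{\rm sym}$, for all $H,d>0$. This completes the derivation of statement A.

## 4 Separation from the Horizon at Every Density

We now consider arbitrary homogeneous solutions, including the massive ones and those that already break chiral symmetry. We shall cut each solution at a point $Y_0$ near the horizon and replace its inner part. This leaves the quark mass, the field and the density unchanged.

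### 4.1 A baryon lighter than its quarks

Let $Y_0$ have radius $u_0$ and angle $\varphi_0\in(0,\pi/2]$, reversing $\vec n_0$ if necessary. Write $S=\sin\varphi_0$ and $C=\cos\varphi_0$. In ten dimensions $Y_0$ is a sphere $S^k$ of radius $u_0S$.

We claim that a vertex can be joined to this sphere by uniformly distributed strings, at a total energy per quark of at most
$$
u_0\left(1-\frac{S^2}{180}\right).
\tag{21}
$$
A radial string from $Y_0$ to the horizon costs $u_0$, so this baryon is lighter than its quarks.

**The vertex.** Put $\rho=u_0/10$. Take the BPS cup through the point $u=\rho$, $\alpha=\varphi_0$, and cut it there. Close it with the spherical lid $u=\rho$, $0\le\alpha\le\varphi_0$.

On the lid, attach strings with density $4g(\alpha)$, so that $\mathcal D=0$ there. They make up a fraction
$$
\delta=4\int_0^{\varphi_0}g\,d\alpha=\frac{8S^5}{3\pi}\int_0^1\frac{t^4\,dt}{\sqrt{1-S^2t^2}}\le\frac{S^5}{2}
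\tag{22}
$$
of all the strings. Attach the remaining fraction $1-\delta$ uniformly along the rim. Gauss's law is then satisfied. By (7) and (8) the vertex has energy $\rho\varepsilon$, where
$$
\varepsilon=(1-\delta)C+\frac{2}{3\pi}S^5+\frac\delta4 .
\tag{23}
$$

**The strings.** Run each string straight from its endpoint $(\vec r,\vec l)$ on the vertex to the point $(u_0S\,\vec r/r,\;u_0C\,\vec n_0)$. By symmetry, the outer endpoints are uniform on $S^k$.

The angle between the two ends, seen from the origin, has cosine
$$
C\cos\alpha+S\,\frac ry\,\sin\alpha\ge0 .
$$
The strings therefore stay at $u\ge\rho/\sqrt2$. Let $M$ be the mean of this cosine over the strings.

The mean of $r/y$ over $S^4$ is $3/4$ for $k=2$, and it is larger for $k=3$. On the lid, $t=\sin\alpha/S$ is distributed with the weight in (22). That weight is $t^4$ times an increasing function, so the mean of $t$ is at least $5/6$. Hence
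$$
M\ge(1-\delta)C^2+\tfrac34S^2\left(1-\tfrac\delta6\right).
\tag{24}
$$

Subtract (23) from (24). Using $\delta\le S^4/2$, $C(1-C)=S^2C/(1+C)$ and $\frac1{16}+\frac2{3\pi}+\frac18<\frac25$, we get
$$
\frac{M-\varepsilon}{S^2}\ge\frac34-\frac{C}{1+C}-\frac25(1-C^2)\ge\frac7{20}-\frac{1+4C}{9}+\frac25C^2>\frac19 .
\tag{25}
$$
The middle step is $(1-2C)^2\ge0$. The last quadratic has its minimum at $C=5/9$, where it exceeds $0.115$.

Equations (22) and (24) also give
$$
1-M\le S^2\left(\tfrac14+\tfrac12S^3C^2+\tfrac1{16}\right)\le\tfrac12S^2 .
\tag{26}
$$

By concavity of the square root, the mean string length is at most
$$
\sqrt{u_0^2+\rho^2-2u_0\rho M}\le u_0\left[\frac9{10}+\frac{1-M}{9}\right].
$$
Adding the energy of the vertex, the total per quark is at most
$$
u_0\left[1-\frac{M-\varepsilon}{10}+\frac{1-M}{90}\right].
$$
With (25) and (26) this proves (21).

### 4.2 Homogeneous solutions near the horizon

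The gain in (21) vanishes as $S\to0$, so we must control how fast a solution can approach the $l$-axis. Arc length from the horizon is finite, because $N\ge d$. We establish two properties.

**(i) The ratio $\sin^2\varphi/u$ is unbounded as $s\to0$.**

Suppose instead that $r^2\le{\rm const}\cdot u^3$ near the horizon. Then (3) gives $N\to d$ and
$$
|\nabla N|\le{\rm const}\cdot\frac{r^3}{u^4}\le b\,\frac ru
$$
for some constant $b$.

Since $\nabla N$ is bounded, equation (4) shows that the unit tangent has a limit at $s=0$. This limit lies along the $l$-axis, because $r/u\to0$. Thus $r_s\to0$, and $u\ge s/2$ for small $s$.

Let $p(s)$ be the supremum of $|r_s|$ on $(0,s]$. Then $r/u\le2p(s)$, and integrating (4) gives
$$
p(s)\le\frac{2bs}{d}\,p(s).
$$
For small $s$ this forces $p=0$, and hence $r\equiv0$ near the horizon. This contradicts $r>0$.

**(ii) If $k=2$ and $H>0$, then $\sin\varphi$ tends to $0$ or to $1$.**

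Put $d\tau=ds/u$, $u_s=\cos\psi$ and $u\varphi_s=\sin\psi$. Since $|d\ln u/d\tau|\le1$, the horizon lies at $\tau=-\infty$. Equations (5) become
$$
\frac{d(N\cos\psi)}{d\tau}=u\,\partial_uN+N\sin^2\psi,\qquad\frac{d(N\sin\psi)}{d\tau}+N\sin\psi\cos\psi=\partial_\varphi N .
\tag{27}
$$
Here $N^2=d^2+(u^4+H^2)\sin^4\varphi$. Near the horizon $N$ and $\partial_\varphi N$ are bounded, and $\partial_uN\ge0$.

The first equation shows that $\sin\psi$ is square integrable near $\tau=-\infty$. The second shows that $N\sin\psi$ has a bounded derivative. Together these imply $d\varphi/d\tau=\sin\psi\to0$.

Now integrate the second equation over a unit interval of $\tau$. The left side tends to zero, and the variation of $\partial_\varphi N$ over the interval also tends to zero. Hence $\partial_\varphi N\to0$, which means $\sin^3\varphi\cos\varphi\to0$. The claim follows by continuity.

### 4.3 Removing the flux from the horizon

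**Replacement by baryon vertices.** Delete the arc between the horizon and $Y_0$. This removes an energy of at least $d\,u_0$.

Continue the flavor brane from $Y_0$ to the axis $r=0$ along the circle $u=u_0$, with no electric flux. By (3) with $d=0$, this costs at most
$$
\left(u_0^{k+1}+Hu_0^{k-1}\right)\frac{\varphi_0^{k+1}}{k+1}.
$$

The flux at $Y_0$ must now be supplied by strings. Divide space into cubic cells that each contain $N_c$ quarks. Their diameter $\ell$ does not depend on $u_0$. Place one vertex of Section 4.1 in each cell, and spread the outer ends of its strings uniformly over the cell. The spreading adds at most $u_0^2\ell$ to the energy of each string.

The new configuration obeys Gauss's law and keeps a positive distance from the horizon. By (21), its energy satisfies
$$
e_{\rm new}-e_{\rm old}\le-\frac{d\,u_0S^2}{180}+d\,\ell\,u_0^2+\left(u_0^{k+1}+Hu_0^{k-1}\right)\frac{\varphi_0^{k+1}}{k+1}.
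\tag{28}
$$

Property (i) provides points with $u_0\to0$ and $S^2/u_0\to\infty$. The right side of (28) is eventually negative along these points in two cases:

- If $k=3$ or $H=0$, all the positive terms are $O(u_0^2)$.
- If $k=2$, $H>0$ and $\sin\varphi\to0$, the one further term is $Hu_0\varphi_0^3/3$, which is $o(u_0S^2)$.

**Replacement by skyrmions.** By property (ii), the only remaining case is $k=2$, $H>0$ and $\sin\varphi\to1$. Here $N\to\Delta$ at the horizon, so the deleted arc has energy at least $(\Delta-o(1))u_0$.

Replace it by the crystal (13), placed on the straight segment from $(r,l)=(0,u_0/5)$ to $(u_0,0)$. At the outer end $l=0$, so the texture disappears and the flux equals $d$. Join this end to $Y_0$ by a homogeneous circular arc, whose cost is $o(u_0)$.

On the first sixth of the segment $\varphi\le\pi/4$, and $f(\pi/4)=\frac14+\frac1{\pi^2}<0.36$. Elsewhere $f\le1$. By (14) the segment costs at most
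$$
\Delta u_0\sqrt{\frac{26}{25}}\left(\frac{0.6}{6}+\frac56\right)+O(u_0^2)<0.96\,\Delta u_0+O(u_0^2).
\tag{29}
$$
For small $u_0$ the energy again decreases.

### 4.4 Summary

The cases above exhaust all possibilities, and we have obtained statement C:

> In the D3/D5 and D3/D7 systems, let $d>0$, $H\ge0$ and the quark mass be arbitrary. For every homogeneous solution there is a periodic configuration with the same mass, field and mean density that keeps a positive distance from the horizon and has strictly lower energy.

At $H=0$ this includes the exact solutions of ref. [5].

## 5 Conclusion

The zero-density analysis of ref. [3] showed that the flavor brane lowers its energy by leaving the horizon and breaking chiral symmetry. We have shown that density removes neither tendency. Each homogeneous solution that sends flux through the horizon lies above a baryonic configuration that does not. In a magnetic field, the symmetric flavor brane lies above a symmetry-breaking texture at every density. The homogeneous finite-density phases of refs. [5–8], including those on both sides of the BKT point, are therefore at best metastable at zero temperature.

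The mechanism is that a baryon of size $a$ in the transverse space gains energy at first order in $a$. The change of topology involved is invisible in a linear fluctuation analysis. In the D3/D5 system the gain (16) is a fixed fraction of the energy, independent of $N_c$ and of the 't Hooft coupling. The bound (19) also gives the parameter $\gamma$ a second role: it controls the cost of adding baryons as well as the dispersion of the Goldstone mode.

Our results are upper bounds, and they do not identify the true ground state. Statement A compares configurations of the flavor brane alone, while statement C also allows baryon vertices. We have not optimized the lattices, proved equality in $\mu_c\le\gamma R\sqrt H/2\pi\alpha'$, or determined the temperature at which the crystals melt.
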